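\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title{Every Cyclically 5-Edge-Connected Cubic Graph Is\\One Circuit Away from 3-Edge-Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every family of vertex-disjoint circuits in a cyclically
5-edge-connected cubic graph is met by a single circuit.  Consequently, every
such graph has a circuit whose vertices can be deleted to leave a
3-edge-colorable graph.  The Dominating Circuit Conjecture predicts both
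statements, and both are false for 3-connected cubic graphs.  The same
argument shows that, in an arbitrary graph, every 5-edge-connected set of
vertices lies on a closed trail; earlier packing theorems required
edge-connectivity 18.  It follows that every 10-connected line graph of a
hypergraph of rank three is Hamiltonian.  The proof combines a refinement of
the Skeletal Lemma of Kaiser and Vr\'ana with a decomposition along
5-edge-cuts, and it uses no computation.  We do not decide whether five can be
replaced by four.
\end{abstract}

\section{Introduction and context}

Graphs are finite and may have loops and parallel edges.  A \emph{circuit} is
a connected 2-regular subgraph.  A cubic graph is \emph{cyclically
\(k\)-edge-connected} if no set of fewer than \(k\) edges separates two
circuits.

Jaeger's Petersen Coloring Conjecture~\cite{Jaeger1988} proposed one
description for all bridgeless cubic graphs, including those that are not
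3-edge-colorable.  The conjecture is false~\cite{Putman2026,GoedgebeurEtAl2026},
and no finite family of connected bridgeless cubic targets repairs
it~\cite{MaEtAl2025,Putman2026}.  This leaves the question of what structure
uncolorable cubic graphs do share.

The Dominating Circuit Conjecture offers a different answer.  It asserts that
every cyclically 4-edge-connected cubic graph has a circuit containing an end
of every edge.  It is equivalent to the conjectures of Thomassen and of
Matthews and Sumner on Hamilton cycles in 4-connected line graphs and
claw-free graphs; see \cite{BroersmaEtAl2012}.  A dominating circuit meets
every other circuit, and therefore meets every obstruction to
3-edge-coloring.

Earlier transversal theorems for cubic graphs either bound the number of
objects to be met or give a transversal that need not be connected.  Any nine
vertices of a 3-connected cubic graph lie on a circuit~\cite{HoltonEtAl1982}.
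Some 2-factor of a bridgeless cubic graph meets all cuts of size three and
four~\cite{KaiserSkrekovski2008}.  Perfect matchings that meet a family of
disjoint circuits are constructed in \cite{KardosEtAl2023}.  We obtain a single
circuit, with no restriction on the size of the family.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(G\) be a graph of maximum degree at most three, and let \(\mathcal C\)
be a nonempty family of vertex-disjoint circuits of \(G\), no two of which are
separated by fewer than five edges.  Then some circuit of \(G\) meets every
member of \(\mathcal C\).
\end{theorem}

\begin{corollary}[Deleting one circuit]\label{cor:color}
Every cyclically 5-edge-connected cubic graph \(G\) has a circuit \(D\) such
that \(G-V(D)\) is 3-edge-colorable.  Given any perfect matching \(M\) of
\(G\), the circuit and the coloring can be chosen so that the surviving edges
of \(M\) form a color class.
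\end{corollary}

A set \(S\) of vertices is \emph{\(k\)-edge-connected} if any two of its
vertices are joined by \(k\) edge-disjoint paths.  Our proof also gives the
following result, with no assumption on degrees.

\begin{theorem}[Closed trails]\label{thm:trail}
Every 5-edge-connected set of at least two vertices in a graph lies on a
closed trail.
\end{theorem}

The packing theorem of DeVos, McDonald, and Pivotto~\cite{DeVosEtAl2016}
yields this conclusion for 18-edge-connected sets
\cite[Section~4]{KaiserVrana2022}.  Section~\ref{sec:consequences} gives
applications to line graphs, normal edge-colorings, and double covers.

The closest earlier work is the theorem of Kaiser and
Vr\'ana~\cite{KaiserVrana2012} that 5-connected line graphs of minimum degree
at least six are Hamiltonian.  Section~\ref{sec:selections} follows their
method.  Lemma~\ref{lem:skeletal} refines their Skeletal Lemma, and its proof
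draws on their second treatment~\cite{KaiserVranaSkeletal}.  Deleting edges and
extending a solution across a minimum cut is a technique from Steiner tree
packing~\cite{Lau2007,DeVosEtAl2016}.  There are two new steps.
Lemma~\ref{lem:level} connects one side of a 5-edge-cut independently of how
the cut is later used.  Proposition~\ref{prop:reduced} then reaches the
remaining circuits by restoring one deleted edge of each.

\section{Selections in hypergraphs}\label{sec:selections}

In this section, \(H\) is a hypergraph on a vertex set \(V\).  Its hyperedges
have size two (\emph{edges}) or three (\emph{triples}) and may be repeated.
Some edges may be declared \emph{barred}, and at most one other edge may be
declared \emph{forced}.  The remaining edges are \emph{ordinary}.

A \emph{selection} \(\pi\) chooses a pair \(\pi(h)\subseteq h\) in certain
hyperedges \(h\), called \emph{used}.  We require that the forced edge is used,
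that no barred edge is used, and that the chosen pairs, counted with
multiplicity, form a forest on \(V\).  The components of \(\pi\) are those of
this forest.

A partition of \(V\) is \emph{\(\pi\)-closed} if every hyperedge that is
unused, or whose chosen pair lies in one class, itself lies in one class.  The
common refinement of two closed partitions is closed, so there is a finest one.
We call \(\pi\) \emph{solid} if it is connected and \(\{V\}\) is its only
closed partition.  A solid selection can meet any parity demand while staying
connected.

\begin{lemma}[Parity correction]\label{lem:parity}
Let \(\pi\) be solid and let \(T\subseteq V\) have even size.  There are sets
\(s_h\subseteq h\) of size zero or two whose symmetric difference is \(T\),
such that the sets \(s_h\) with \(h\) used are the edges of a spanning tree.
\end{lemma}

\begin{proof}
Start with the partition \(\cR_0\) into singletons.  While \(\cR_{i-1}\) is not
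closed, take a hyperedge \(h_i\) that violates the definition and merge the
classes it meets, obtaining \(\cR_i\).  The \(h_i\) are distinct, and the
process ends with \(\cR_k=\{V\}\).

Initially put \(s_h=\pi(h)\) for used \(h\) and \(s_h=\varnothing\) otherwise.
Let \(O\) denote the symmetric difference of \(T\) and all current sets
\(s_h\).  For \(i=k,\ldots,1\), assume that \(O\) meets every class of
\(\cR_i\) evenly.  We change only \(s_{h_i}\) so that the same holds for
\(\cR_{i-1}\).

Either zero or two classes of \(\cR_{i-1}\) meet \(O\) oddly, and in the latter
case \(h_i\) meets both.  If \(h_i\) is unused, let \(s_{h_i}\) join them.  If
it is used, then \(h_i=\{a,b,c\}\), with \(\pi(h_i)=ab\) in one of the two
classes and \(c\) in the other.  Replacing \(ab\) by either \(ac\) or \(bc\)
corrects both parities, and one of these replacements preserves the spanning
tree.  At the end \(O=\varnothing\).
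\end{proof}

For \(Z\subseteq V\), let \(H_\pi[Z]\) have vertex set \(Z\) and a hyperedge
\(h\cap Z\) for every \(h\) with \(|h\cap Z|\ge2\) that is unused or satisfies
\(\pi(h)\subseteq Z\).  Edges of \(H\) keep their status, and two-element
traces of triples are ordinary.  Call \(Z\) \emph{\(\pi\)-robust} if \(\pi\)
induces a solid selection of \(H_\pi[Z]\), and \(H_\pi[Z]-e\) has a solid
selection for every ordinary edge \(e\) of \(H_\pi[Z]\).

Given a partition \(\cP\), a hyperedge is \emph{residual} if it meets at least
two classes and is either unused or has its chosen pair inside one class.  A
\emph{residual cycle} is a cyclic sequence \(Z_1,h_1,\ldots,Z_k,h_k\), with
\(k\ge2\), of distinct classes and distinct residual hyperedges in which
\(h_i\) meets \(Z_i\) and \(Z_{i+1}\).

Finally, write \(\rho\succeq\pi\) if every component of \(\pi\) lies in a
component of \(\rho\) and every \(\rho\)-closed partition is \(\pi\)-closed.

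\begin{lemma}[Skeletal partitions]\label{lem:skeletal}
For every selection \(\pi\), there are a selection \(\rho\succeq\pi\) and a
partition \(\cP\) of \(V\) into \(\rho\)-robust sets such that every residual
cycle of \((\rho,\cP)\) contains at least two barred edges.
\end{lemma}

\begin{proof}
We use induction on the number of vertices plus the number of hyperedges.
Since \(\succeq\) is transitive, we may assume that \(\pi\) is maximal, in the
sense that \(\rho\succeq\pi\) implies \(\pi\succeq\rho\).

\smallskip\noindent\emph{Case 1: \(\pi\) is disconnected.}
Apply induction to \(H_\pi[X]\) for each component \(X\).  Combine the resulting
selections into \(\rho\) and the resulting partitions into \(\cP\).  The classes
are \(\rho\)-robust, and \(\rho\) has the same components as \(\pi\).

To check \(\rho\succeq\pi\), let \(\cR\) be \(\rho\)-closed.  Let \(h\) be unused
by \(\pi\), or have \(\pi(h)\) in one class of \(\cR\).  If \(h\) has at most
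one vertex in each component, then \(\rho\) does not use it.  Otherwise
\(|h\cap X|\ge2\) for some component \(X\).  By induction, the restriction of
\(\cR\) to \(X\) is closed for the selection induced by \(\pi\), so \(h\cap X\)
lies in one class.  Moreover, \(\rho\) either does not use \(h\) or chooses a
pair in \(h\cap X\).  In every case \(h\) lies in one class of \(\cR\).

Suppose that some residual cycle has at most one barred edge.  By induction it
is not confined to one component, so at least two of its steps join different
components.  One such step is made by a hyperedge \(h\) that is not barred.
Choose \(u,v\in h\) in the two classes joined by that step.  If \(h\) has two
vertices in a class \(Z\), first replace the selection inside \(Z\) by a solid
selection of \(H_\rho[Z]\) with the trace of \(h\) deleted.  Now \(h\) is unused.
Choose the pair \(uv\) in \(h\), obtaining a selection \(\rho'\) with fewer
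components.

Let \(\cR\) be \(\rho'\)-closed.  Each class of \(\cP\) has a solid selection
that does not involve \(h\), so it lies in a class of \(\cR\).  Hence so does
every residual hyperedge other than \(h\).  Following the rest of the cycle
shows that \(u\) and \(v\) are in the same class of \(\cR\), and this class
then contains \(h\).  Thus every hyperedge on which \(\rho\) and \(\rho'\)
differ lies in one class, and \(\cR\) is \(\rho\)-closed.  We obtain
\(\rho'\succeq\pi\), contradicting maximality.

\smallskip\noindent\emph{Case 2: \(\pi\) is connected but not solid.}
Let \(\cQ\ne\{V\}\) be the finest closed partition.  For \(Y\in\cQ\), the
hypergraph \(H_\pi[Y]\) consists of the hyperedges contained in \(Y\), and its
only closed partition is \(\{Y\}\).  Apply induction inside each \(Y\), and keep
the chosen pairs that cross \(\cQ\).  The chosen pairs now form a connected
graph in which every circuit has at least two pairs crossing \(\cQ\).  We can
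therefore make it a tree by ceasing to use some crossing hyperedges, none of
them forced.  Call the result \(\rho\).

Every \(\rho\)-closed partition has each \(Y\in\cQ\) inside one class, and it
follows that \(\rho\succeq\pi\).  If any crossing hyperedge became unused, then
\(\cQ\) would not be \(\rho\)-closed, contrary to maximality.  Thus, for the
union \(\cP\) of the partitions given by induction, every residual hyperedge
lies inside some \(Y\).  Both conclusions follow from induction.

\smallskip\noindent\emph{Case 3: \(\pi\) is solid.}
If \(V\) is \(\pi\)-robust, take \(\rho=\pi\) and \(\cP=\{V\}\).  Otherwise there
is an ordinary edge \(e\) such that \(H-e\) has no solid selection.  Apply
induction to the restriction of \(\pi\) to \(H-e\), obtaining \(\rho_0\) and
\(\cP\).

Suppose that \(\pi\) uses \(e\).  A used edge places no condition on closed
partitions, so \(\{V\}\) is the only \(\rho_0\)-closed partition.  Hence
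\(\rho_0\) is disconnected, and \(e\) joins its two components.  Adding \(e\) as
a used edge gives a solid selection \(\rho\) and creates no residual hyperedge.

Suppose that \(\pi\) does not use \(e\).  Then \(\rho_0\) is connected, so its
finest closed partition \(\cQ\) in \(H-e\) is not \(\{V\}\).  Since \(\pi\) is
solid in \(H\), the edge \(e\) crosses \(\cQ\).  Every class of \(\cP\) and every
other residual hyperedge lies in a class of \(\cQ\).  Adding \(e\) as an unused
edge therefore gives a solid selection \(\rho\) and creates no residual cycle.

In both situations \(e\) crosses \(\cP\), so the classes remain robust.
\end{proof}

\section{Minimal sides of 5-edge-cuts}\label{sec:levels}

For a vertex set \(X\), let \(\delta(X)\) be the set of edges with exactly one
end in \(X\), and put \(d(X)=|\delta(X)|\).

A \emph{network} is a graph \(\Gamma\) with a \emph{root} \(z\) of degree five
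and a set of further vertices of degree five, called \emph{terminals}.  All
other vertices are called \emph{plain} and have degree at most three.  The
network also has a family of \emph{marked} circuits, which contain no terminal
and are pairwise disjoint apart from \(z\).  An \emph{object} is a terminal or a
marked circuit avoiding \(z\).  We require that there is at least one object and
that
\begin{equation}\label{eq:cut}
 d(X)\ge5\quad\text{for every }X\subseteq V(\Gamma)\setminus\{z\}
 \text{ that contains an object.}
\end{equation}
Such a set \(X\) is \emph{tight} if \(d(X)=5\).  In particular,
\(V(\Gamma)\setminus\{z\}\) is tight.

A \emph{frame} is a network with no marked circuits in which every plain vertex
has degree three and every edge with two plain ends lies in \(\delta(Y)\) for
some tight set \(Y\).  A \emph{level} of a frame is an inclusion-minimal tight
set among those with at least two vertices.  Every frame with more than two
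vertices has a level.

\begin{lemma}[Structure of a level]\label{lem:structure}
Let \(X\) be a level of a frame \(\Gamma\).  Every plain vertex of \(X\) has at
most one edge leaving \(X\), and its other edges go to distinct terminals.
Contracting \(X\) to a terminal gives a frame.
\end{lemma}

\begin{proof}
Let \(Y\) be tight.  Both \(d(X\cap Y)+d(X\cup Y)\) and
\(d(X\setminus Y)+d(Y\setminus X)\) are at most \(d(X)+d(Y)=10\).  Hence
\(X\cap Y\) and \(X\cup Y\) are tight if \(X\cap Y\) contains a terminal, and
\(X\setminus Y\) and \(Y\setminus X\) are tight otherwise.

Suppose that an edge of \(\delta(Y)\) has two plain ends.  If both were in \(X\),
then \(X\cap Y\) or \(X\setminus Y\) would be a tight proper subset of \(X\)
containing a terminal and a plain vertex.  So no edge joins two plain vertices
of \(X\).  If both ends are outside \(X\), then the edge leaves both \(X\cup Y\)
and \(Y\setminus X\), one of which is tight.  Thus the contraction is a frame.

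Finally, let \(v\in X\) be plain.  Two edges from \(v\) leaving \(X\) would give
\(d(X\setminus\{v\})\le4\), and two edges from \(v\) to a terminal \(t\) would
give \(d(\{t,v\})\le4\).
\end{proof}

In particular, a level \(X\) contains at least two terminals.  Define a
hypergraph \(H_X\) on these terminals.  Each edge of \(\Gamma\) between two of
them is an edge of \(H_X\), and each plain vertex of \(X\) gives the hyperedge
formed by its neighbors in \(X\).  A plain vertex with an edge leaving \(X\) is a
\emph{boundary vertex}, and its hyperedge is a \emph{boundary edge}.  Thus each
of the five edges of \(\delta(X)\) either corresponds to a boundary edge or ends
at a terminal of \(X\).  In the latter case we call it \emph{direct}.

The level is \emph{exceptional} if it has exactly two terminals and five
boundary vertices.  It then induces \(K_{2,5}\).

\begin{lemma}[Connecting a level]\label{lem:level}
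Let \(X\) be a nonexceptional level, and let \(\Phi\) be a set of at most two
boundary edges.  Then \(H_X-\Phi\) has a solid selection that uses no boundary
edge.
\end{lemma}

\begin{proof}
Put \(H=H_X-\Phi\).  If \(H\) has an edge that is not a boundary edge, declare
one such edge forced.

We first set up a count.  Let \(\cP\) be a partition of the terminals of \(X\)
into \(p\ge2\) classes.  For \(Z\in\cP\), let \(Z^+\) consist of \(Z\) and the
plain vertices of \(X\) with at least two neighbors in \(Z\).  By
\eqref{eq:cut} and the minimality of \(X\),
\begin{equation}\label{eq:count}
 \sum_{Z\in\cP}d(Z^+)\ge5p,
 \quad\text{with equality only if every class is a singleton.}
\end{equation}
A hyperedge of \(H_X\) that meets \(k\ge2\) classes contributes \(k\) to this
sum.  A boundary edge inside one class contributes one, as does a direct edge.
There are no other contributions.

Now suppose that \(\rho\) and \(\cP\) come from Lemma~\ref{lem:skeletal}.  Let
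\(t\) be the number of chosen pairs crossing \(\cP\).  Since \(\rho\) is connected
on each class, \(t\) equals \(p\) minus the number of components of \(\rho\).  The
corresponding hyperedges contribute at most \(3t\), with equality only if all
are triples.  Next take a set of residual hyperedges containing no residual
cycle, and let \(r\) be the sum of \(k-1\) over this set.  Then \(r\le p-1\), with
equality only if the set connects all the classes.  Its contribution is at most
\(2r\), with equality only if each member meets exactly two classes.

\smallskip\noindent\emph{Step 1: \(H\) has a solid selection.}
Apply Lemma~\ref{lem:skeletal} with no barred edges, and suppose that \(\rho\) is
not solid.  Then \(p\ge2\).  Compute \(r\) for the set of all residual hyperedges.
If \(t=r=p-1\), then \(\rho\) would be solid, so \(3t+2r\le5p-7\).  Contributions
not yet counted correspond to edges of \(\delta(X)\).  They are at most two for
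each member of \(\Phi\) and at most one for each of the others, giving at most
seven in total.

By \eqref{eq:count}, equality holds throughout.  All classes are singletons,
\(t=p-1\), \(r=p-2\), all used hyperedges are triples, and all residual hyperedges
are edges.  Also \(|\Phi|=2\), and the other three edges of \(\delta(X)\) are
direct.  There is no forced edge, so \(H\) has no edges at all.  Then \(r=0\) and
\(p=2\), and there is a used triple on two vertices.  This is impossible.

\smallskip\noindent\emph{Step 2: the boundary edges can be avoided.}
Choose a solid selection \(\pi\) of \(H\) whose set \(K\) of unused boundary edges
is maximal.  Suppose that \(\pi\) uses a boundary edge \(e\).  Bar the edges of
\(K\), and apply Lemma~\ref{lem:skeletal} to the restriction of \(\pi\) to \(H-e\).
The resulting \(\rho\) has only the trivial closed partition.  By the choice of
\(K\), it is disconnected.  Hence \(p\ge2\) and \(t\le p-2\).

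Retain all residual hyperedges that are not barred, together with one barred
residual edge if there is one.  The retained set contains no residual cycle.
These hyperedges, the \(t\) used ones, and \(e\) together contribute at most
\[
 2(p-1)+3(p-2)+2=5p-6.
\]
Each of the other four edges of \(\delta(X)\) adds at most two.  If one of them
corresponds to a retained edge, it adds nothing.  If none does, then no barred
edge crosses \(\cP\), and only the members of \(\Phi\) can add more than one.  In
either case the four add at most six.

Again equality holds throughout.  All classes are singletons and all used
hyperedges are triples.  So there is no forced edge, and every edge of \(H\) is
a boundary edge.  The retained set consists of \(p-1\ge1\) edges, each of which
accounts for one of the four edges of \(\delta(X)\) and adds nothing.  Since the
four add exactly six, we have \(p-1=1\), and the other three add two each.  Thus
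\(X\) has two terminals and five boundary vertices, a contradiction.
\end{proof}

\section{Closed trails in rooted networks}\label{sec:rooted}

A \emph{transition} of a closed trail at a vertex is a pair of edges used in one
passage through that vertex.

\begin{theorem}[Rooted form]\label{thm:rooted}
In a network, prescribe one pair or two disjoint pairs of edges at the root
\(z\).  There is a closed trail whose transitions at \(z\) are exactly the
prescribed pairs, and which contains every terminal and a plain vertex of every
marked circuit.
\end{theorem}

Call a network \emph{reduced} if it has a terminal, every plain vertex has
degree three, every edge with two plain ends lies on a marked circuit, and every
marked circuit avoiding \(z\) has length at least six.

\begin{proposition}[Reduced networks]\label{prop:reduced}
Theorem~\ref{thm:rooted} holds for every reduced network \(\Gamma\).
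\end{proposition}

\begin{proof}
Every plain vertex is adjacent to a terminal or to \(z\).  Also, a path of plain
vertices that meets a marked circuit is contained in it.

\smallskip\noindent\emph{Step 1: a hierarchy of blocks.}
Choose a maximal set \(\Delta\) of edges with two plain ends such that
\(\Gamma-\Delta\) satisfies \eqref{eq:cut} for all sets containing a terminal.  A
plain vertex \(v\) of degree one in \(\Gamma-\Delta\) would make \(\{t,v\}\), for
some terminal \(t\), or \(V(\Gamma)\setminus\{z,v\}\) violate this condition.  So
all plain vertices have degree two or three.

Suppress those of degree two and forget the marking, obtaining \(\Gamma_0\).  The
paths of \(\Gamma-\Delta\) corresponding to edges of \(\Gamma_0\) are called
\emph{threads}.  A thread with two plain ends is a single edge, so the maximality
of \(\Delta\) shows that \(\Gamma_0\) is a frame.  By Lemma~\ref{lem:structure}, we
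may repeatedly contract a level until only \(z\) and one terminal remain.

Each contracted level determines a \emph{block}.  It consists of the vertices of
\(\Gamma_0\) merged into the new terminal, together with the inner vertices of the
threads between them.  Original terminals are \emph{trivial} blocks.  The
\emph{children} of a nontrivial block are the blocks corresponding to the
terminals of its level, and the block is exceptional if its level is.  Each
hyperedge of a level \(X\) is represented by one thread, or by the two or three
threads inside \(X\) at a plain vertex, which we call its \emph{center}.

\smallskip\noindent\emph{Step 2: circuits with few deleted edges.}
Every marked circuit has an edge in \(\Delta\).  Otherwise all its plain vertices
belong to \(\Gamma_0\).  Consider the first level containing one of them.  Both
circuit edges at that vertex lead to plain vertices or to \(z\), contrary to
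Lemma~\ref{lem:structure}.

Suppose that a marked circuit avoids \(z\) and has exactly one edge in \(\Delta\).
It contains a path of at least four plain vertices of \(\Gamma_0\).  For each edge
of this path, the end contracted first is a boundary vertex, and this edge is
its unique edge leaving the level.  So the circuit contains at least three
boundary vertices.  A level has at most five, and hence any \(k\) such circuits
have boundary vertices in at least \(3k/5\ge k/2\) levels.  By Hall's theorem, we
can \emph{designate} one boundary vertex on each such circuit, with at most two
designated vertices in each level.

For every nonexceptional level, fix a selection given by Lemma~\ref{lem:level},
where \(\Phi\) consists of the boundary edges of its designated vertices.

\smallskip\noindent\emph{Step 3: restoring edges.}
Call a marked circuit \emph{secured} if one of its plain vertices
\begin{enumerate}
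\item[(i)] lies on a thread that begins with a prescribed edge at \(z\);
\item[(ii)] lies on a thread of a used hyperedge;
\item[(iii)] is designated; or
\item[(iv)] is a boundary vertex of an exceptional level.
\end{enumerate}
On every other marked circuit, choose one edge of \(\Delta\) and \emph{restore} it.
Let \(\Gamma'\) be \(\Gamma-\Delta\) together with the restored edges.  Each end of
a restored edge is an inner vertex of a thread.

By Step~2, every marked circuit avoiding \(z\) still lacks an edge.  Hence the
plain vertices induce a forest in \(\Gamma'\).  Each tree of this forest contains
at most one restored edge, and a tree containing a vertex as in (i)--(iv)
contains none.

\smallskip\noindent\emph{Step 4: an even subgraph.}
We construct a subgraph \(D\) of \(\Gamma'\) that contains all restored edges.  We
begin with the largest block contracted, and then expand blocks into their
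children one at a time.  Throughout, all current vertices have even degree in
\(D\), and each currently contracted block, trivial or not, is left by some edge
of \(D\) that is not restored.

Initially, put an edge at \(z\) in \(D\) exactly when it is prescribed.  The other
edges of the five threads at \(z\) are determined by parity at their inner
vertices.  The threads in (i) lie wholly in \(D\), and the contracted block has
even degree by the handshaking lemma.

To expand a nonexceptional block, first consider each hyperedge of its level
that is unused or lies in \(\Phi\).  Choose edges on its threads so that the center,
if any, and all inner vertices have even degree.  This can be done by working
outward from the center, or from one end of a single thread.  For a member of
\(\Phi\), give the center degree two.  Let \(T\) be the set of children that now
have odd degree; its size is even.  Apply Lemma~\ref{lem:parity} to \(T\).  For each
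nonempty \(s_h\), add modulo two the path on the threads of \(h\) that joins the two
children in \(s_h\).  All degrees are now even, and the paths of the used
hyperedges join the children in a tree.

To expand an exceptional block with children \(a,b\), note that the threads at its
five boundary vertices contain no end of a restored edge.  At least one of the
five threads leaving the block lies in \(D\).  Continue each such thread to either
\(a\) or \(b\).  At every other boundary vertex, put both threads to \(a\) and \(b\) in
\(D\).  Make the choices so that \(a\) and \(b\) have even degree and each receives a
thread.  This is possible: one continued thread controls the parity, and if all
five are continued, two others can be sent to different children.  Step~5
specifies the latter choice further.

The final \(D\) contains every terminal and a plain vertex of every marked
circuit.  For an unsecured circuit, it contains the restored edge.  In case (i) it
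contains the thread, and in cases (iii) and (iv) it contains the boundary vertex.
In case (ii), the used hyperedge is either a single thread, which lies in \(D\), or
a triple.  The center of that triple lies both on \(D\) and on the marked circuit.

\smallskip\noindent\emph{Step 5: connectivity.}
Ignore isolated vertices, and let \(\widehat D\) be obtained from the current \(D\)
by splitting \(z\) into one vertex of degree two for each prescribed pair.  It
suffices to make the final \(\widehat D\) connected, since an Euler tour then gives
the required trail.

Expand nonexceptional blocks whenever possible.  A \emph{pause} is a moment at which
every contracted block is trivial or exceptional; call these blocks \emph{nodes}.
We keep \(\widehat D\) connected at each pause.  Since the plain vertices induce a
forest, every edge of \(D\) lies on a trail with plain inner vertices whose ends
are nodes or \(z\).

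Suppose that a block \(B\) has been expanded as far as possible without opening an
exceptional block.  Suppose also that \(D\) enters \(B\) along a thread whose plain
vertices, if any, lie in a tree with no restored edge.  Then this passage of \(D\)
reaches a node inside \(B\) without leaving \(B\).  Indeed, at each expanded level the
thread enters a child, or reaches a boundary vertex from which \(D\) continues to a
child.  The observation applies to the threads in (i) and (ii).  By induction on
blocks, the paths of used hyperedges therefore connect all nodes of \(B\) within
\(B\).  In particular, \(\widehat D\) is connected at the first pause.

Now suppose that \(\widehat D\) is connected at a pause, and expand an exceptional
block \(B\) with children \(a,b\).  If one of its five outgoing threads is not in \(D\),
then \(D\) joins \(a\) to \(b\) through the corresponding boundary vertex, and
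connectivity is preserved.

Suppose instead that all five lie in \(D\).  Before expanding, follow an Euler tour
of \(\widehat D\) out of \(B\) along one of these threads until it first returns to
\(B\).  It returns along another of the five threads, or along a restored edge that
ends in \(a\) or \(b\).  We can thus attach the two ends of this subtrail to different
children.  At least three threads remain.  Send one to \(a\) and one to \(b\), and use
the rest to correct the parity.  Again \(\widehat D\) stays connected.

Continue to the next pause.  The nodes inside \(a\) are connected within \(a\), so it
remains to see that every edge of \(D\) entering \(a\) leads to one of them.  For the
five threads at \(a\), this is the observation above.  A restored edge lies in a
plain tree that contains no other restored edge and, by (iv), meets none of those
five threads.  Its continuation cannot leave \(a\), so it too reaches a node.  The
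same holds for \(b\).  Hence \(\widehat D\) is connected at the next pause, and
eventually at the last one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
We use induction on the number of vertices plus the number of edges.  A plain
vertex with \(d(\{v\})\le1\) may be deleted, and any other plain vertex of degree two
may be suppressed.  By \eqref{eq:cut}, a deleted vertex lies on no marked circuit
and is adjacent to neither a terminal nor \(z\).  Both operations give a smaller
network whose trail lifts to \(\Gamma\).  So assume that all plain vertices have
degree three.

Suppose that a tight set \(X\ne V(\Gamma)\setminus\{z\}\) has at least two vertices.
Form an outer network by contracting \(X\) to a terminal and keeping the marked
circuits disjoint from \(X\).  Form an inner network by contracting the complement of
\(X\) to a new root and keeping the marked circuits inside \(X\).  For each marked
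circuit meeting both \(X\) and its complement, also mark in the inner network one
maximal subpath in \(X\), closed up through the new root.  Both networks satisfy
\eqref{eq:cut} and are smaller than \(\Gamma\).

By induction, the outer network has a suitable trail.  It passes through the new
terminal once or twice, and so splits there into one or two segments.  Prescribe
the pair of end edges of each segment as a transition at the inner root.  Take the
inner trail given by induction, and replace each passage through its root by the
corresponding outer segment.  This gives the required trail in \(\Gamma\).

We may now assume that the only tight sets are the single terminals and
\(V(\Gamma)\setminus\{z\}\).  An edge with two plain ends then leaves no tight set.
If it is on no marked circuit, delete it and apply induction.  So assume that every
such edge is on a marked circuit.

A marked circuit \(C\) avoiding \(z\) now has \(d(V(C))=|V(C)|\ge5\).  If equality holds,
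then \(V(C)\) is tight, and \(\Gamma\) is the wheel with hub \(z\) and rim \(C\).  One
prescribed pair is completed by an arc of \(C\).  For two prescribed pairs, the four
rim vertices involved can be joined by two disjoint arcs in two ways.  At least one
way differs from the prescribed pairing, and it gives a single closed trail.

In the remaining case, every marked circuit avoiding \(z\) has length at least six,
and any such circuit is adjacent to a terminal.  Since there is an object, there is
a terminal.  The network is reduced, and Proposition~\ref{prop:reduced} applies.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \(|\mathcal C|\ge2\).  Delete edges outside the members of
\(\mathcal C\), one at a time, until the smallest cut separating two members has
exactly five edges.  For each side \(X\) of such a cut, contract the other side to a
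root.  Mark the members inside \(X\).  For every member crossing the cut, also mark one
maximal subpath in \(X\), closed up through the root.  Both graphs are networks.
Prescribe the same pair of cut edges in each, and apply Theorem~\ref{thm:rooted}.  The
two trails combine into a closed trail meeting every member of \(\mathcal C\).  It is a
circuit because the maximum degree is at most three.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:color}]
The graph is bridgeless, so it has a perfect matching \(M\) by Petersen's theorem.
Apply Theorem~\ref{thm:main} to the circuits of the 2-factor \(G-M\), obtaining \(D\).
After \(V(D)\) is deleted, the 2-factor is a union of paths.  Color these paths with two
colors, and give the surviving edges of \(M\) the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trail}]
Let \(S\) be the given set, and discard loops.  Join each \(s\in S\) to a new vertex \(s'\)
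by five parallel edges.  Replace each original vertex of degree \(k\ge4\) by \(k\) disjoint
paths, each with \(k-1\) vertices.  Attach the \(i\)th incident edge to an end of the \(i\)th
path.  Join every two of these paths by one edge, using each path vertex once.

The replacement has maximum degree three, and any system of disjoint pairs of incident
edges can be routed through it by disjoint paths.  Hence the vertices \(s'\) form a
5-edge-connected set.  Make one of them the root and the others terminals, and apply
Theorem~\ref{thm:rooted}.  Contracting the replacements and removing the excursions to the
vertices \(s'\) gives a closed trail through \(S\).
\end{proof}

\section{Additional consequences}\label{sec:consequences}

Kaiser and Vr\'ana~\cite{KaiserVrana2022} proved that 52-connected line graphs of
hypergraphs of rank three are Hamiltonian.  Inserting Theorem~\ref{thm:trail} into their
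argument gives the following.

\begin{corollary}[Line graphs]\label{cor:line}
Let \(L\) be the line graph of a hypergraph whose hyperedges have size at most three.  If
\(L\) is 5-connected and has minimum degree at least ten, then \(L\) is Hamiltonian.
\end{corollary}

\begin{proof}
Let \(S\) be the set of vertices lying in at least five hyperedges.  By the degree
condition, every hyperedge meets \(S\).  If \(|S|=1\), then \(L\) is complete.  Otherwise \(S\)
is 5-edge-connected in the incidence graph.  Indeed, if at most four incidences separated
two vertices of \(S\), then the hyperedges involved would form a vertex cut of \(L\).

Take a closed trail through \(S\) in the incidence graph.  It passes through each hyperedge
at most once.  List these hyperedges in cyclic order, and insert every other hyperedge at
a visit to one of its vertices in \(S\).  The result is a Hamilton cycle of \(L\).
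\end{proof}

We return to cubic graphs.  In a proper edge-coloring, an edge is \emph{normal} if its two
endpoint stars together carry three or five colors.  Petersen colorings correspond to
5-edge-colorings in which every edge is normal~\cite{Jaeger1988,Putman2026}.

\begin{corollary}[Six colors]\label{cor:normal}
For \(G\) and \(D\) as in Corollary~\ref{cor:color}, there is a proper 6-edge-coloring of
\(G\) in which every edge is normal, except possibly the chords of \(D\) and three
consecutive edges of \(D\).
\end{corollary}

\begin{proof}
Color the edges outside \(D\) with \(1,2,3\), properly at every vertex outside \(D\).  Let
\(e_1,\ldots,e_n\) be the edges of \(D\) in order.  Give \(e_1,e_2\) the colors \(4,5\).  For
\(2\le i\le n-2\), compare the colors of the two edges outside \(D\) at the ends of \(e_i\).
If they agree, give \(e_{i+1}\) the color of \(e_{i-1}\).  Otherwise give it the color in
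\(\{4,5,6\}\) absent from \(e_{i-1}\) and \(e_i\).  In both cases \(e_i\) is normal.  Finally
color \(e_n\) properly from \(\{4,5,6\}\).  An edge with no end on \(D\) sees three colors,
and an edge with exactly one end on \(D\) sees five.
\end{proof}

Ulyanov~\cite{Ulyanov2026} showed that a dominating circuit of a cubic graph, together
with four suitable even subgraphs, covers every edge twice.  His argument extends to the
circuit of Corollary~\ref{cor:color}.  We use his balancing lemma, which reads as follows.
For distinct elements \(K,L\) of a finite set, let
\(\beta_{KL}:\F_2^2\times\F_2^2\to\F_2\) be bilinear, with
\(\beta_{KL}(x,y)=\beta_{LK}(y,x)\).  Then there are nonzero vectors \(\lambda_K\) such that
\(\sum_{L\ne K}\beta_{KL}(\lambda_K,\lambda_L)=0\) for every \(K\).

\begin{corollary}[One circuit and four even subgraphs]\label{cor:cover}
For \(G\) and \(D\) as in Corollary~\ref{cor:color}, there are four even subgraphs that
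together cover each edge of \(D\) once and every other edge twice.
\end{corollary}

\begin{proof}
View \(\F_4\) as a binary plane.  Let \(q\) be the indicator of its nonzero elements, a
quadratic form, and let \(\langle\cdot,\cdot\rangle\) be its polar form.  Color the edges
outside \(D\) with the nonzero elements of \(\F_4\), properly at every vertex outside \(D\).
Multiply the colors in each component \(K\) of \(G-E(D)\) by a nonzero \(\lambda_K\), to be
chosen, and call the resulting colors \(x(e)\).

Let \(v_1,\ldots,v_n\) be the vertices of \(D\) in order, and let \(x_i\) be the color of the
third edge at \(v_i\).  Then \(\sum_{v_i\in K}x_i=0\) for every \(K\).  Put
\(a_i=x_1+\cdots+x_i\), so that \(a_0=a_n=0\), and put \(b_i=\langle x_i,a_{i-1}\rangle\).
The forms
\[
 \beta_{KL}(\lambda_K,\lambda_L)=\sum_{v_i\in K,\ v_j\in L,\ j<i}\langle x_i,x_j\rangle
\]
satisfy \(\beta_{KL}(\lambda_K,\lambda_L)+\beta_{LK}(\lambda_L,\lambda_K)
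=\langle0,0\rangle=0\).  Choose the \(\lambda_K\) by the balancing lemma.  Expanding
\(q(\sum_{v_i\in K}x_i)=0\) now gives
\[
 \sum_{v_i\in K}b_i\equiv|V(K)\cap V(D)|\equiv|V(K)\setminus V(D)|\pmod2,
\]
where the second congruence holds because all degrees in \(K\) are odd.  Since \(K\) is
connected, there are bits \(b(e)\) on its edges whose sum is \(b_i\) at each \(v_i\) and one
at every other vertex.

Give the edge of \(D\) from \(v_i\) to \(v_{i+1}\) the label \(a_i\).  Give each other edge \(e\)
the two labels \(a\in\F_4\) with \(\langle x(e),a\rangle=b(e)\).  The third edge at \(v_i\)
receives \(a_{i-1}\) and \(a_i\).  At a vertex outside \(D\), the number of occurrences of a
label \(a\) is congruent to \(\sum_e(1+b(e)+\langle x(e),a\rangle)=0\).  Thus the four labels
define the required even subgraphs.
\end{proof}

\section*{Scope and limitations}

Replace every vertex of the Petersen graph by a copy of the Petersen graph with one vertex
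deleted.  The result is a 3-connected cubic graph.  Every circuit misses one of the ten
copies, and no copy is 3-edge-colorable.  Thus Theorem~\ref{thm:main} and
Corollary~\ref{cor:color} fail with three in place of five.  The Petersen graph itself shows
the same for Theorem~\ref{thm:trail}.

For cyclically 4-edge-connected cubic graphs, the conclusions of Theorem~\ref{thm:main} and
Corollary~\ref{cor:color} would follow from the Dominating Circuit Conjecture.  Our count in
Lemma~\ref{lem:level} does not reach that case.  We also do not settle the Berge--Fulkerson
Conjecture or the existence of normal 6-edge-colorings.  In particular, the exceptional edges
in Corollary~\ref{cor:normal} remain.

\begin{thebibliography}{99}

\bibitem{BroersmaEtAl2012}
H.~Broersma, Z.~Ryj\'a\v{c}ek, and P.~Vr\'ana,
How many conjectures can you stand? A survey,
\emph{Graphs Combin.} 28 (2012).

\bibitem{DeVosEtAl2016}
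M.~DeVos, J.~McDonald, and I.~Pivotto,
Packing Steiner trees,
\emph{J. Combin. Theory Ser. B} 119 (2016).

\bibitem{GoedgebeurEtAl2026}
J.~Goedgebeur, J.~Jooken, E.~M\'a\v{c}ajov\'a, D.~Mattiolo, G.~Mazzuoccolo, and N.~Ulyanov,
Disproving the Petersen Coloring Conjecture: theoretical analysis and an infinite family of
counterexamples, arXiv:2608.10028.

\bibitem{HoltonEtAl1982}
D.~A. Holton, B.~D. McKay, M.~D. Plummer, and C.~Thomassen,
A nine point theorem for 3-connected graphs,
\emph{Combinatorica} 2 (1982).

\bibitem{Jaeger1988}
F.~Jaeger, Nowhere-zero flow problems,
in \emph{Selected Topics in Graph Theory 3}, Academic Press, 1988.

\bibitem{KaiserSkrekovski2008}
T.~Kaiser and R.~\v{S}krekovski,
Cycles intersecting edge-cuts of prescribed sizes,
\emph{SIAM J. Discrete Math.} 22 (2008).

\bibitem{KaiserVrana2012}
T.~Kaiser and P.~Vr\'ana,
Hamilton cycles in 5-connected line graphs,
\emph{European J. Combin.} 33 (2012); arXiv:1009.3754.

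\bibitem{KaiserVrana2022}
T.~Kaiser and P.~Vr\'ana,
Hamilton cycles in line graphs of 3-hypergraphs, arXiv:2201.13115.

\bibitem{KaiserVranaSkeletal}
T.~Kaiser and P.~Vr\'ana,
Quasigraphs and skeletal partitions, arXiv preprint.

\bibitem{KardosEtAl2023}
F.~Kardo\v{s}, E.~M\'a\v{c}ajov\'a, and J.~P. Zerafa,
Three-cuts are a charm: acyclicity in 3-connected cubic graphs, arXiv:2309.06944.

\bibitem{Lau2007}
L.~C. Lau,
An approximate max-Steiner-tree-packing min-Steiner-cut theorem,
\emph{Combinatorica} 27 (2007).

\bibitem{MaEtAl2025}
Y.~Ma, D.~Mattiolo, E.~Steffen, and I.~H. Wolf,
Sets of \(r\)-graphs that color all \(r\)-graphs,
\emph{Combinatorica} 45 (2025).

\bibitem{Putman2026}
B.~Putman,
A 112-vertex counterexample to the Petersen Coloring Conjecture, arXiv:2608.10012.

\bibitem{Ulyanov2026}
N.~Ulyanov,
Graph Puzzles III.1: a proof of Sabidussi's compatibility conjecture, arXiv:2607.13225.

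\end{thebibliography}

\end{document}
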